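\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Moderate Dimension Reduction for $k$-Center Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Krauthgamer and Sapir (SoCG 2024) showed that a random linear map into
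dimension $O(\frac{\log n}{\alpha^2}+\log k)$ preserves the $k$-center value of
$n$ points in $\R^d$ within factor $O(\alpha)$. Under capacity or fairness
constraints, their bound has $\alpha$ in place of $\alpha^2$. Their lower bound
matches neither bound, and applies only to Gaussian matrices.

We determine the optimal target dimension up to a constant factor, for all
$\alpha$, $d$ and $k\le n/2$. When $d\ge\log n$, it is
\[
 \Theta\Big(1+\frac{\log n}{\alpha^2}+\frac{\log k}{\log(2+\alpha^2\log k/\log n)}\Big).
\]
A single Gaussian matrix attains this bound simultaneously for all assignment
constraints, and no oblivious map does better, even a nonlinear one. The same
formula holds with $z$ outliers, upon replacing $k$ by $k+z$.

We also determine the best approximation factor in a given dimension $t$. For
$d\ge\log n$, it is $\Theta(k^{2/t}\sqrt{1+\log n/t})$. With assignment
constraints the factor grows by $O((\log 2k)^{1/t})$, and a Kakeya-type example
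shows that linear maps cannot avoid this. As an application, the space for
$O(\alpha)$-approximation of capacitated and fair $k$-center in dynamic streams
drops from $n^{1/\alpha}$ to $n^{1/\alpha^2}$, up to $\poly(kd\log n)$ factors.
\end{abstract}

\section{Introduction}

By the Johnson-Lindenstrauss (JL) Lemma~\cite{JL84}, a random linear map into
$O(\log n)$ dimensions nearly preserves all distances among $n$ points in
$\R^d$, and this dimension is optimal~\cite{LN17}. The map is \emph{oblivious},
meaning that it is drawn without looking at the points, which makes it suitable
for streaming and distributed algorithms. Fewer dimensions often suffice if one
cares only about a specific optimization problem. This is known for $k$-means
and $k$-median~\cite{MMR19}, and for inputs of small doubling dimension also for
facility location, discrete clustering and several maximization
problems~\cite{HJKY25,JKSSY26,GJK25}.

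Jiang, Krauthgamer and Sapir~\cite{JKS24} introduced \emph{moderate dimension
reduction}, which accepts a large approximation factor $\alpha$ in return for
dividing the dimension by $\poly(\alpha)$. They studied it for $k$-center, the
problem of covering a set $P\subset\R^d$ by $k$ balls of the least possible
radius. Let
\[
 D=\min(d,\log n),
\]
where logarithms are base $2$. They proved that dimension
$O(D/\alpha^2+\log k)$ suffices for factor $O(\alpha)$, and that a Gaussian
matrix needs dimension $\Omega(D/\alpha^2+\log k/\log\alpha)$. For capacitated
and fair $k$-center they obtained the weaker bound $O(D/\alpha+\log k)$.

This leaves three questions. What is the right dependence on $k$? Do constraints
really cost a factor of $\alpha$ in the dimension? Can another oblivious map,
perhaps a nonlinear one, beat the Gaussian matrix? We answer all three.

\subsection{Main Results}

An input $P$ is an indexed multiset of at most $n$ points, and its image $f(P)$
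under a map $f$ is indexed in the same way. Let $\rad(X)$ be the radius of the
smallest ball that contains $X$. The cost of an \emph{assignment}
$\pi:P\to[k]$ is $\cost(P,\pi)=\max_i\rad(\pi^{-1}(i))$. As in~\cite{JKS24}, an
\emph{assignment constraint} $\AC$ is an arbitrary nonempty family of feasible
assignments, and $\opt_\AC(P)$ is the least cost of one of them. Capacities and
fairness are constraints of this kind. In \emph{vanilla} $k$-center every
assignment is feasible, and we write $\opt_k(P)$. The variant with $z$
\emph{outliers} is $(k+z)$-center under the constraint that each of the last $z$
clusters has at most one point.

An \emph{oblivious map} is a random function $f:\R^d\to\R^t$ whose distribution
does not depend on the input. We assume only that $f(x)$ is jointly measurable
in $x$ and the randomness. The map achieves \emph{$\alpha$-estimation} if for
every input, with probability at least $3/4$,
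\[
 \opt(P)\le\opt(f(P))\le\alpha\opt(P).
\]
It achieves \emph{$O(\alpha)$-approximation} if, with this probability, the
above holds with factor $O(\alpha)$ and also every $O(1)$-approximate assignment
for $f(P)$ is $O(\alpha)$-approximate for $P$.

\begin{theorem}[Main Result]\label{thm:main}
Let $\alpha\ge1$, $d\ge1$ and $n\ge2k$, and define
\[
 \tau(k)=\min\Big\{d,\ \ 1+\frac{D}{\alpha^2}+\frac{\log k}{\log(2+\alpha^2\log k/D)}\Big\}.
\]
\begin{itemize}
\item There is a random linear map with target dimension $O(\tau(k))$ that
achieves $O(\alpha)$-approximation for $k$-center, simultaneously for all
assignment constraints.
\item Every oblivious map, linear or not, that achieves $\alpha$-estimation for
vanilla $k$-center has target dimension $\Omega(\tau(k))$.
\end{itemize}
Both statements hold for $k$-center with $z$ outliers, with $k+z$ in place of $k$.
\end{theorem}

Multiplying $\alpha$ by a constant changes $\tau$ by a constant factor, so the
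two bounds match. The map is a Gaussian matrix, or the identity if the target
dimension reaches $d$. Vanilla $k$-center is a special case of the capacitated
and the fair variants, hence the lower bound covers them too.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Target dimension for $O(\alpha)$-estimation. The lower bound
of~\cite{JKS24} is for Gaussian matrices, while ours are for all oblivious maps.}
\label{table}
\medskip
\begin{tabular}{|l|c|c|c|}
\hline
variant & upper bound in \cite{JKS24} & lower bound in \cite{JKS24} & Theorem~\ref{thm:main}\\
\hline\hline
vanilla & $O(\frac{D}{\alpha^2}+\log k)$ & & $\Theta(\tau(k))$\\
with $z$ outliers & $O(\frac{D}{\alpha^2}+\log(kz))$ &
  $\Omega(\frac{D}{\alpha^2}+\frac{\log k}{\log\alpha})$ & $\Theta(\tau(k+z))$\\
assignment constraint & $O(\frac{D}{\alpha}+\log k)$ & & $\Theta(\tau(k))$\\
\hline
\end{tabular}
\end{table}

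Table~\ref{table} compares Theorem~\ref{thm:main} with~\cite{JKS24}, whose
bounds are the best previous ones that we know of. Neither of the earlier bounds
is tight, even for the vanilla variant. For example, if $\log k=\sqrt D$ and
$\alpha^2=\sqrt D\log D$, they are $O(\sqrt D)$ and $\Omega(\sqrt D/\log D)$,
whereas $\tau(k)=\Theta(\sqrt D/\log\log D)$.

When $t$ is below $\log k$, a constant factor in $t$ changes $\alpha$ by much
more than a constant factor. It is therefore a finer question to fix $t$ and ask
for the best $\alpha$.

\begin{theorem}[Approximation Factor in a Given Dimension]\label{thm:factor}
Let $t\ge1$, $n\ge2k$ and $d\ge\log k$, and consider the least $\alpha$ for which
$\alpha$-estimation is possible in target dimension $t$.
\begin{itemize}
\item For vanilla $k$-center and arbitrary oblivious maps,
$\alpha=\Theta\big(k^{2/t}\sqrt{1+D/t}\big)$.
\item For $k$-center with an assignment constraint and oblivious linear maps, if
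$n\ge k^2$ and $d\ge C\log n$ for a suitable absolute constant $C$, then
$\alpha=\Theta\big((k^2\log 2k)^{1/t}\sqrt{1+D/t}\big)$.
\end{itemize}
Both upper bounds are attained by a scaled Gaussian matrix, and they hold for
all $n,d,k,t$.
\end{theorem}

The closest precedent is Matou\v{s}ek's bound $O(n^{2/t}\sqrt{\log n/t})$ on the
distortion of \emph{all} distances under a random projection~\cite{Mat90}.
Theorem~\ref{thm:factor} shows that for $k$-center, the first factor depends on
$k$ rather than $n$. In particular, for every fixed $\eps>0$, a constant
dimension suffices for factor $O(k^\eps\sqrt{\log n})$.

\begin{remark}
Two gaps remain in the approximation factor, though not in the target dimension.
With outliers, and with constraints if nonlinear maps are allowed, we do not
determine whether the factor $(\log 2k)^{1/t}$ is needed (with $k+z$ in place of
$k$ for outliers). This factor is $O(1)$ once $t\ge\log\log k$. In addition, for
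$d<\log k$ our lower bound loses a factor $k^{2/d}$; see Theorem~\ref{thm:lower}.
\end{remark}

\subsection{Application: Dynamic Geometric Streams}

In a dynamic geometric stream, $P\subseteq[\Delta]^d$ is given by a sequence of
$\poly(n)$ insertions and deletions, where $\Delta\le\poly(n)$. Up to
$\poly(kd\log n)$ factors, the $O(\alpha)$-approximation algorithms
of~\cite{JKS24} use space $2^{D/\alpha^2}$ for vanilla $k$-center, but
$2^{D/\alpha}$ for the capacitated and fair variants. Our dimension reduction
removes this difference.

\begin{corollary}[Streaming Algorithm]\label{cor:streaming}
For every $\alpha\ge1$, capacitated $k$-center and fair $k$-center with a fixed
number of colors admit one-pass dynamic streaming algorithms that, with
probability at least $3/4$, report an $O(\alpha)$-approximation (value and
centers) using $2^{D/\alpha^2}\poly(kd\log n)$ bits of space. This is at most
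$n^{1/\alpha^2}\poly(kd\log n)$.
\end{corollary}

The exponent is nearly optimal. Padaki, Singal and Waingarten~\cite{PSW26} proved
that already the diameter needs space $n^{\tilde\Omega(1/\alpha^2)}$, and
Giliberti and Hajiaghayi~\cite{GH26} proved the bound
$n^{\Omega(1/(\alpha^2\log(\alpha+1)))}$, for fixed $\alpha$, on streams of linear
length. Since dimension $t$ leads to space roughly $2^{O(t)}$, these results also
point to the term $D/\alpha^2$ in Theorem~\ref{thm:main}, up to a $\log\alpha$
factor. They do not address the dependence on $k$.

\section{Technical Overview}

Throughout, $G$ is a $t\times d$ matrix of iid Gaussians $N(0,\frac1t)$, and
$c,C$ are positive absolute constants that may change between occurrences. We
use three standard tail bounds. The first and third follow from
\cite[Lemma 2.2]{DG03}, and the second from \cite[Theorem II.13]{DS01}.

\begin{fact}\label{fact:tails}
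Let $v$ be a unit vector and let $r>0$.
\begin{enumerate}
\item[(a)] $\Pr[\|Gv\|\le r]\le(\sqrt e\,r)^t$.
\item[(b)] Both $\Pr[\|Gv\|>1+r]$ and $\Pr[\|G\|>1+\sqrt{d/t}+r]$ are at most
$e^{-r^2t/2}$.
\item[(c)] If $Q$ consists of the first $t$ rows of a uniformly random orthogonal
$2t\times2t$ matrix and $v\in\R^{2t}$, then $\Pr[\|Qv\|\le r]\le(2r)^t$.
\end{enumerate}
\end{fact}

\paragraph{Vanilla $k$-Center.}
With high probability, $G$ expands no distance in $P$ by more than
$\lambda=O(\sqrt{1+D/t})$. To bound the contraction, \cite{JKS24} apply the JL
Lemma to a witness of $k+1$ points. Using Fact~\ref{fact:tails}(a) instead, as
in~\cite{Mat90}, gives contraction $O(k^{2/t})$ for every $t$. This easy step is
carried out in Section~\ref{sec:vanilla}.

\paragraph{Assignment Constraints.}
Here no small witness is available. The proof in~\cite{JKS24} moves each point to
a nearby center. The map stretches this move by $\lambda$, so the factor
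$\lambda$ is paid twice. We avoid the second payment by proving that $G$ preserves
every distance that is large compared to the clustering cost \emph{of the image}.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\beta=c_1(k^2\log2k)^{1/t}$ for a large enough absolute constant $c_1$. For
every finite $P\subset\R^d$, with probability at least $0.95$,
\[
 \forall x,y\in P,\qquad
 \|x-y\|\le\beta\max\big\{\|Gx-Gy\|,\ \opt_k(G(P))\big\}.
\]
\end{lemma}

Notice that $\beta$ depends on neither $|P|$ nor $d$. The proof, in
Section~\ref{sec:constraints}, has two steps. First, we append $t$ fresh rows to
$G$, in the spirit of the ghost sample of Vapnik and Chervonenkis~\cite{VC71}. A
violating pair is determined by $G$, so the fresh rows are likely to keep it far
apart. Given the enlarged matrix up to a rotation, $G$ is a random orthogonal
projection from $\R^{2t}$ to $\R^t$. Thus it suffices to analyze such
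projections, which do not expand distances at all.

Second, if a random projection often nearly annihilates a long vector of $P-P$,
then the direction of that vector has a well-spread distribution. The energy
argument behind Marstrand's projection theorem~\cite{Mar54,Kau68,Matt90} then
shows that a typical projection of $P-P$ cannot be covered by $k^2$ small balls.
Hence the projection of $P$ cannot be covered by $k$ small balls.

\paragraph{Lower Bound for Arbitrary Maps.}
Fix a function $f$ and consider the distribution of $f(x)$ for a standard
Gaussian $x$. If most of its mass lies in one small ball, then by the birthday
paradox, $f$ nearly merges two out of $k+1$ random points. Otherwise, there are
two sets of Gaussian measure $2^{-O(t)}$ with distant images. By reverse
hypercontractivity, a small random cloud of points meets both, so $f$ expands its
diameter. (A small ball around a random point is also the hard instance
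in~\cite{PSW26}.) The two cases use the same threshold, and this yields the
\emph{product} of $k^{2/t}$ and $\sqrt{D/t}$. See Section~\ref{sec:arbitrary}.

\paragraph{The Logarithmic Factor.}
The energy argument loses a logarithm, and in the plane, Kakeya sets show that
such a loss is real. In Section~\ref{sec:log} we build a clustering instance from
a digit construction of the kind used for Kakeya sets~\cite{Saw87,Kei99}.

\section{Dimension Reduction for Vanilla $k$-Center}\label{sec:vanilla}

This section bounds the vanilla value. It also shows that solutions are preserved
under every constraint. The witness and the movement argument are taken
from~\cite{JKS24}.

\begin{theorem}\label{thm:vanilla}
Let $\lambda=c_0\sqrt{1+D/t}$ and $\kappa=c_0k^{2/t}$ for a large enough absolute
constant $c_0$. For every $P\subset\R^d$ of at most $n$ points, with probability
at least $0.95$,
\begin{itemize}
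\item $\cost(G(P),\pi)\le2\lambda\cost(P,\pi)$ for every assignment $\pi$, and
$\opt_k(G(P))\ge\frac1{2\kappa}\opt_k(P)$;
\item for every constraint $\AC$ and every $a\ge1$, each $a$-approximate
assignment for $G(P)$ is $12a\kappa\lambda$-approximate for $P$.
\end{itemize}
\end{theorem}

\begin{proof}
If $|P|>k$, Gonzalez's algorithm~\cite{Gon85} gives a number $r$ with
$\opt_k(P)\le r\le2\opt_k(P)$ and a set $S\subseteq P$ of $k+1$ points, such that
the pairwise distances in $S$ are at least $r$ and every $x\in P$ has some
$s_x\in S$ within distance $r$. If $|P|\le k$, let $S=P$ and $r=0$.

We apply Fact~\ref{fact:tails}(b) to $\|G\|$ if $D=d$, and to each pair of points
if $D=\log n$. We apply Fact~\ref{fact:tails}(a) to each of the at most $k^2$
pairs in $S$. By a union bound, with probability at least $0.95$,
\begin{align}
 \forall x,y\in P,\qquad&\|Gx-Gy\|\le\lambda\|x-y\|,\label{eq:expand}\\
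 \forall s,s'\in S,\qquad&\|Gs-Gs'\|\ge\|s-s'\|/\kappa.\label{eq:contract}
\end{align}

\subparagraph{Value.}
The radius of a set is between half its diameter and its diameter, so
\eqref{eq:expand} implies the first inequality. If $|P|>k$, every assignment puts
two points of $S$ together, so \eqref{eq:contract} implies
$\opt_k(G(P))\ge r/(2\kappa)$. If $|P|\le k$, then $\opt_k(P)=0$.

\subparagraph{Solution.}
For all $x,y\in P$, by \eqref{eq:contract} and then \eqref{eq:expand},
\begin{equation}\label{eq:move}
 \|x-y\|\le2r+\kappa\|Gs_x-Gs_y\|\le\kappa\|Gx-Gy\|+8\kappa\lambda\opt_k(P).
\end{equation}
Let $\pi$ be $a$-approximate for $G(P)$ under $\AC$. By the first bullet,
$\cost(G(P),\pi)\le2a\lambda\opt_\AC(P)$. Applying \eqref{eq:move} inside each
cluster, and using $\opt_k(P)\le\opt_\AC(P)$, gives
$\cost(P,\pi)\le(4a+8)\kappa\lambda\opt_\AC(P)$.
\end{proof}

If a solution also specifies centers from $P$, the same conclusion follows by
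applying \eqref{eq:move} to each point and its center.

\section{Dimension Reduction for $k$-Center with an Assignment Constraint}
\label{sec:constraints}

We now show that $G$ preserves the cost of every assignment. This preserves
$\opt_\AC$ for all $\AC$ at once and, with $k+z$ clusters, the value with outliers.

\begin{theorem}\label{thm:constraints}
Let $\lambda$ and $\beta$ be as in Theorem~\ref{thm:vanilla} and
Lemma~\ref{lem:key}. For every $P\subset\R^d$ of at most $n$ points, with
probability at least $0.9$, the conclusions of Theorem~\ref{thm:vanilla} hold and
\[
 \forall\pi:P\to[k],\qquad
 \tfrac1{2\beta}\cost(P,\pi)\le\cost(G(P),\pi)\le2\lambda\cost(P,\pi).
\]
\end{theorem}

\begin{proof}
Assume the events of Theorem~\ref{thm:vanilla} and Lemma~\ref{lem:key}. If $x,y$
are in the same cluster of $\pi$, then both $\|Gx-Gy\|$ and $\opt_k(G(P))$ are at
most $2\cost(G(P),\pi)$. Hence every cluster of $P$ has diameter at most
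$2\beta\cost(G(P),\pi)$.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. Call a linear map $A$ \emph{$b$-bad} for
$P$ if some $v\in P-P$ satisfies
\[
 \|v\|>b\max\{\|Av\|,\ \opt_k(A(P))\}.
\]
We start with projections from dimension $2t$.

\begin{lemma}\label{lem:lowdim}
Let $Q$ be as in Fact~\ref{fact:tails}(c). For every finite $P\subset\R^{2t}$ and
every $b\ge8$,
\[
 \Pr[Q\text{ is $b$-bad for }P]\le2\eta,
 \qquad\text{where }\ \eta=k\sqrt{\log b}\,(36/b)^{t/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\eta<1$. Let $R\ge0$ be an $\eta$-quantile of $\opt_k(Q(P))$, that
is,
\[
 \Pr[\opt_k(Q(P))<R]\le\eta\le\Pr[\opt_k(Q(P))\le R].
\]
Let $X=\{v\in P-P:\|v\|>bR\}$, and write $\hat v=v/\|v\|$. Let $\mathcal E$ be the
event that $\|Q\hat v\|\le1/b$ for some $v\in X$, and let $p=\Pr[\mathcal E]$. If
$Q$ is $b$-bad, then either $\opt_k(Q(P))<R$ or $\mathcal E$ occurs. It thus
suffices to show $p\le\eta$, and we may assume $p>0$.

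Fix an ordering of $X$, and let $\mu$ be the distribution, conditioned on
$\mathcal E$, of the first $v\in X$ with $\|Q\hat v\|\le1/b$. If this vector is
such that $\|\hat v-u\|\le r$ for a fixed unit vector $u$, then
$\|Qu\|\le r+1/b$, because $\|Q\|=1$. By Fact~\ref{fact:tails}(c),
\begin{equation}\label{eq:spread}
 \forall\text{ unit }u,\ \forall r>0,\qquad
 \mu\{v:\|\hat v-u\|\le r\}\le\tfrac1p\big(2(r+1/b)\big)^t.
\end{equation}
Now draw $v,w\sim\mu$ and a fresh copy of $Q$, all independently. We bound
\[
 q=\Pr\big[\|Qv-Qw\|\le4R\big]
\]
from both sides.

\subparagraph{Lower bound on $q$.}
With probability at least $\eta$, the set $Q(P)$ is covered by $k$ balls of radius
$R$. In this case $Q(X)$ splits into at most $k^2$ sets of diameter at most $4R$.
By the Cauchy-Schwarz inequality, $Qv$ and $Qw$ fall in the same set with
probability at least $1/k^2$. Hence $q\ge\eta/k^2$.

\subparagraph{Upper bound on $q$.}
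Let $\rho=\|\hat v-\hat w\|\in[0,2]$. The identity
$\|v-w\|^2=(\|v\|-\|w\|)^2+\|v\|\|w\|\rho^2$ gives $\|v-w\|\ge bR\rho$. So for
fixed $v,w$ with $\rho>0$, Fact~\ref{fact:tails}(c) bounds the probability of
$\|Qv-Qw\|\le4R$ by $(8/(b\rho))^t$.

Let $r_j=2^j\cdot8/b$, and let $j\ge0$ be the least index with $\rho\le r_j$. It
takes at most $\lceil\log(b/4)\rceil+1\le\log b$ values. By \eqref{eq:spread},
each value $j$ occurs with probability at most $\frac1p(18\cdot2^j/b)^t$. Given
this value, the probability of $\|Qv-Qw\|\le4R$ is at most $2^{-(j-1)t}$ (trivially
so for $j=0$). Summing over $j$,
\[
 q\le\tfrac1p(36/b)^t\log b=\frac{\eta^2}{pk^2}.
\]
Together, the two bounds give $p\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Gamma$ be a $2t\times d$ matrix of iid Gaussians $N(0,\frac1t)$. Let $V$ be
an independent uniformly random orthogonal $2t\times2t$ matrix, and let $Q$ be its
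first $t$ rows. The entries of $V\Gamma$ are again iid $N(0,\frac1t)$. We may
therefore take $G=Q\Gamma$ to be the first $t$ rows of $V\Gamma$, and then the
last $t$ rows form an independent copy $G'$ of $G$.

Suppose $G$ is $\beta$-bad for $P$, and let $v$ be the first vector of $P-P$, in a
fixed ordering, that shows this. Since $v$ depends only on $G$,
Fact~\ref{fact:tails}(a) gives $\|G'v\|\ge\|v\|/4$ with conditional probability at
least $1-\sqrt e/4>1/2$. When this happens,
\[
 \|\Gamma v\|=\|V\Gamma v\|\ge\|G'v\|>\tfrac\beta4
 \max\big\{\|Q\Gamma v\|,\ \opt_k(Q(\Gamma(P)))\big\},
\]
which means that $Q$ is $\frac\beta4$-bad for $\Gamma(P)\subset\R^{2t}$. But $Q$ is
independent of $\Gamma$. Applying Lemma~\ref{lem:lowdim} for each fixed $\Gamma$,
\[
 \Pr[G\text{ is $\beta$-bad for }P]\le4k\sqrt{\log\beta}\,(144/\beta)^{t/2}
 =4\sqrt{\frac{\log\beta}{\log2k}\Big(\frac{144}{c_1}\Big)^t}.
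\]
As $\beta\le c_1k^3$, we have $\log\beta\le(\log c_1+3)\log2k$. The right-hand
side is thus at most $0.05$ if $c_1$ is large enough.
\end{proof}

\section{On the Optimality of the Bounds}

\subsection{Arbitrary Oblivious Maps}\label{sec:arbitrary}

Here $\opt$ is the value of $k$-center with $z\ge0$ outliers, and $K=k+z$. Observe
that $\opt\ge\opt_K$, and that on $K+1$ points, $\opt$ is half the smallest
pairwise distance. Let $\gamma_d$ be the standard Gaussian measure on $\R^d$.

\begin{theorem}\label{thm:lower}
Let $n\ge2K$ and $t\le D/30$. If an oblivious map $f:\R^d\to\R^t$ achieves
$\alpha$-estimation for $k$-center with $z$ outliers, then
$\alpha=\Omega\big(K^{2/t-2/d}\sqrt{D/t}\big)$.
\end{theorem}

We first show that such a map cannot expand diameters by much.

\begin{lemma}\label{lem:diameter}
For every $S\subset\R^d$ of at most $n/2$ points,
$\Pr[\diam f(S)\le2\alpha\rad(S)]\ge1/2$.
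\end{lemma}

\begin{proof}
Let $\ell=2\alpha\rad(S)$ and take $\Lambda>2\ell$. Fix $x\in S$ and let
$y_i=x+i\Lambda e_1$. The input $\{x,y_1,\dots,y_K\}$ has value $\Lambda/2$, and
the input $S'=S\cup\{y_1,\dots,y_{K-1}\}$ has value at most $\rad(S)$. With
probability at least $1/2$, the map succeeds on both. Then
$f(x),f(y_1),\dots,f(y_{K-1})$ are at pairwise distances at least $\Lambda$, and
$f(S')$ splits into $K$ sets of diameter at most $\ell$. Each of these sets must
contain exactly one of the $K$ distant points. So either $f(S)$ lies in the set of
$f(x)$, or $\diam f(S)\ge\Lambda-\ell$. The probability of the latter tends to $0$
as $\Lambda\to\infty$.
\end{proof}

Call a fixed function $\phi:\R^d\to\R^t$ \emph{$\sigma$-concentrated} if some ball
$B\subset\R^t$ of radius $\sigma$ satisfies $\gamma_d(\phi^{-1}(B))\ge0.99$. The
next two lemmas treat the two alternatives. Both use the standard fact that a ball
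of radius $\sigma$ in $\R^t$ is covered by $(1+2\sigma/r)^t$ balls of radius $r$.

\begin{lemma}\label{lem:birthday}
If $\phi$ is $\sigma$-concentrated and $x_0,\dots,x_K\sim\gamma_d$ are independent,
then with probability at least $0.9$, two of the points $\phi(x_i)$ are within
distance $s=200\sigma K^{-2/t}$.
\end{lemma}

\begin{proof}
If $s\ge2\sigma$, it suffices that $\phi(x_0),\phi(x_1)\in B$. Otherwise
$K^2>100$, and $B$ splits into $N\le(6\sigma/s)^t\le0.03K^2$ cells of diameter at
most $s$. By Markov's inequality, with probability at least $0.98$, the number $j$
of images in $B$ is at least $(K+1)/2$. Given which images are in $B$, they are
iid, and the probability that they fall in distinct cells is largest when the
cells are equally likely. This probability is therefore at most
$e^{-j(j-1)/(2N)}\le e^{-K^2/(10N)}<0.04$.
\end{proof}

For the other alternative we use Borell's reverse hypercontractive
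inequality~\cite{Bor82}, in its two-set form (see~\cite{MORSS06}).

\begin{fact}\label{fact:reverse}
Let $0<\eps\le1$, let $x,g\sim\gamma_d$ be independent, and let
$y=(1-\eps)x+\sqrt{2\eps-\eps^2}\,g$. For all measurable $A,A'\subseteq\R^d$,
\[
 \Pr[x\in A',\ y\in A]\ge\big(\gamma_d(A)\gamma_d(A')\big)^{1/\eps}.
\]
\end{fact}

Set $\eps=30t/D\le1$. The \emph{cloud} $S$ consists of $\lfloor2^{D-1}\rfloor$
points $y$ drawn as in Fact~\ref{fact:reverse}, all with the same $x$ but with
independent $g$. Then $|S|\le\min(n/2,2^d)$. Since
$\Pr[\|g\|>3\sqrt d]\le e^{-2d}$ and $d\ge30$,
\begin{equation}\label{eq:cloud}
 \Pr\big[\rad(S)\le5\sqrt{\eps d}\,\big]\ge0.99.
\end{equation}

\begin{lemma}\label{lem:cloud}
If $\phi$ is not $\sigma$-concentrated, then $\Pr[\diam\phi(S)\ge\sigma/2]\ge0.96$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be the least number in $\{2\sigma,4\sigma,\dots\}$ for which $\phi$
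is $\sigma'$-concentrated. Cover the corresponding ball by $17^t$ balls of radius
$\sigma'/8$. One of them, say $B(u,\sigma'/8)$, has a preimage $A_1$ of measure at
least $0.99\cdot17^{-t}$. Since $\phi$ is not $\frac{\sigma'}2$-concentrated, the
preimage $A_2$ of the complement of $B(u,\sigma'/2)$ has measure at least $0.01$.
Thus both sets have measure at least $100^{-t}$, and their images are at distance
at least $3\sigma'/8\ge\sigma/2$.

It remains to show that $S$ misses a set $A$ with $\gamma_d(A)\ge100^{-t}$ with
probability at most $0.02$. Let $\theta=2^{-D/2}$ and
$A'=\{x:\Pr[y\in A\mid x]<\theta\}$. If $\gamma_d(A')\ge0.01$, then
Fact~\ref{fact:reverse} gives
\[
 \theta>\Pr[x\in A',\ y\in A]\ge10^{-4t/\eps}=10^{-4D/30}\ge\theta,
\]
a contradiction. So $S$ misses $A$ with probability at most
$0.01+e^{-\theta|S|}\le0.02$, using $D\ge30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
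Let $s=\frac14\sqrt d\,K^{-2/d}$ and $\sigma=sK^{2/t}/200$. Draw
$x_0,\dots,x_K\sim\gamma_d$ independently of each other and of $f$. By
Fact~\ref{fact:tails}(a) in dimension $d$, some two of them are within distance
$s$ with probability at most $K^2(2s/\sqrt d)^d=2^{-d}\le0.01$. By
Lemma~\ref{lem:birthday}, a $\sigma$-concentrated function therefore decreases the
value of this input with probability at least $0.89$. As $f$ fails with
probability at most $1/4$, it is $\sigma$-concentrated with probability at most
$0.29$.

Now draw a cloud $S$ independently of $f$. By Lemma~\ref{lem:cloud} and
\eqref{eq:cloud}, with probability at least $0.71\cdot0.95>1/2$, both
$\diam f(S)\ge\sigma/2$ and $\rad(S)\le5\sqrt{\eps d}$. This event must intersect
the event of Lemma~\ref{lem:diameter}. Hence $\sigma/2\le10\alpha\sqrt{\eps d}$,
which is the claimed bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

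We keep the notation $K=k+z$, where $z=0$ if there are no outliers. Let
$x=\alpha^2\log K/D$, and let $\tau'=1+D/\alpha^2+\log K/\log(2+x)$, so that
$\tau(K)=\min(d,\tau')$.

\subparagraph{Upper bound.}
Let $t=\lceil12\tau'\rceil$. If $t\ge d$, use the identity map. Otherwise use
$2\beta G$. By Theorem~\ref{thm:constraints} with $K$ clusters, it preserves values
and solutions within factor $O(K^{3/t}\sqrt{1+D/t})$. If $t>D$, then
$D=\log n\ge\log K$, and this factor is $O(1)$. If $t\le D$, we use that
\[
 K^{3/t}\le(2+x)^{1/4}
 \qquad\text{and}\qquad
 D/t\le\alpha^2\min\{1,\ \log(2+x)/x\},
\]
where the minimum is $1$ if $x=0$. These give $K^{3/t}\sqrt{D/t}=O(\alpha)$.

\subparagraph{Lower bound.}
Since $\tau(K)\le3D$, we may assume $t\le D/30$. Then $2/t-2/d\ge1/t$, and
Theorem~\ref{thm:lower} gives $\alpha^2\ge cK^{2/t}D/t$. In particular,
$t=\Omega(D/\alpha^2)$. In terms of $y=(\log K)/t$, the same inequality reads
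$x\ge cy4^y$. Hence $y=O(\log(2+x))$, that is, $t=\Omega(\log K/\log(2+x))$. As
also $t\ge1$, we get $t=\Omega(\tau')$. \qed

\subsection{The Logarithmic Factor and the Proof of Theorem~\ref{thm:factor}}
\label{sec:log}

We now show that the logarithm in Lemma~\ref{lem:key} cannot be removed.

\begin{proposition}\label{prop:log}
For every large enough $k$ and every $t\le\log\log k$, there is a Euclidean set
$P$ of at most $k^2$ points, colored red and blue, with the following properties.
Every red point is at distance at least $1/2$ from every blue point. If $\AC$ is
the constraint that some cluster contains both colors, then with probability at
least $0.9$, $\opt_\AC(G(P))=O((k^2\log k)^{-1/t})$.
\end{proposition}

The building block is a planar set with one full projection and a small average
projection.

\begin{lemma}\label{lem:kakeya}
Let $M\ge4$ be an integer, $\delta=4^{-M}$ and $U=\{0,\delta,\dots,1-\delta\}$.
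There is a function $h:U\to[-1,1]$ such that the length $\ell(a,b)$ of the
$\delta$-neighborhood of $\{au+bh(u):u\in U\}$ satisfies $\E\,\ell(a,b)=O(1/M)$,
whenever $a,b$ are iid $N(0,\sigma^2)$ with $0<\sigma\le1$.
\end{lemma}

\begin{proof}
The function $\psi(s)=(1-s)^{-2}-s^{-2}$ is an increasing bijection from $(0,1)$
to $\R$. Let $\zeta_{M+i}=\psi(i/M)$ for $0<i<M$, and let $\zeta_j=0$ for all
other $j$. For $u=\sum_{j=1}^{2M}u_j2^{-j}$ in binary, define
$h(u)=\sum_j\zeta_ju_j2^{-j}$. Since $|\zeta_j|\le M^2$, we have
$|h|\le M^22^{-M}\le1$. With $w=-a/b$,
\[
 au+bh(u)=b\sum_j(\zeta_j-w)u_j2^{-j}.
\]
We always have $\ell(a,b)\le2$, and $\Pr[|w|>M]\le1/M$ because $w$ is a Cauchy
variable. So assume $|w|\le M$. Let $s=\psi^{-1}(w)$ and $\xi=\min(s,1-s)$. Then
$\xi\ge(|w|+4)^{-1/2}$, and in particular $\xi M\ge\sqrt M/2$. Grouping the
elements of $U$ by their first $J=M+\lfloor sM\rfloor$ digits gives
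\[
 \ell(a,b)\le2^{J+1}\delta+|b|\sum_{i\ge1}2^{-i}|\zeta_{J+i}-w|.
\]
The first term is at most $2\cdot2^{-\xi M}=O(1/M)$. On $[s,s+\xi/2]$ we have
$\psi'\le32\xi^{-3}$, so $|\zeta_{J+i}-w|\le32i/(\xi^3M)$ for $i\le\xi M/2$. The
remaining $i$ contribute at most $4M^22^{-\xi M/2}=O(1/M)$ to the sum. Altogether,
\[
 \ell(a,b)\le O(1/M)\cdot\big(1+|b|(|w|+4)^{3/2}\big)
 \le O(1/M)\cdot\big(1+|b|+|a|^{3/2}|b|^{-1/2}\big),
\]
and the last factor has expectation $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Apply Lemma~\ref{lem:kakeya} with $M=\lfloor\log k/(8t)\rfloor$, so that
$\delta^t\ge k^{-1/4}$ and $M^{1/t}=\Omega((\log k)^{1/t})$. Note that $C^t$ is
polylogarithmic in $k$. Let $\omega_t$ be the volume of the unit ball in $\R^t$,
so $\omega_t/2\le\omega_{t-1}\le C^t\omega_t$. The density of a column of $G$ is at
most $C^t/\omega_t$ everywhere, and at least $c^t/\omega_t$ on $B(0,2)$.

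\subparagraph{The gadget.}
In $\R^{t+1}$ with basis $e_0,\dots,e_t$, let $B'$ be the unit ball of the span of
$e_2,\dots,e_t$. Let $Y\subseteq B'$ be a $\delta$-net of size at most
$(3/\delta)^{t-1}$, and define
\[
 F=\{h(u)e_0+ue_1+y:\ u\in U,\ y\in Y\}\subseteq B(0,2).
\]
Consider $G$ on this space. Let $\nu$ be a unit vector orthogonal to
$Ge_2,\dots,Ge_t$, and let $\Pi$ be the projection onto $\nu^\perp$. Given
$Ge_2,\dots,Ge_t$, the numbers $a=\langle\nu,Ge_1\rangle$ and
$b=\langle\nu,Ge_0\rangle$ are iid $N(0,\frac1t)$ and independent of $\Pi G$. The
$\delta$-neighborhood of $G(F)$ has volume at most
$\ell(a,b)\,\omega_{t-1}(2\|\Pi G\|+1)^{t-1}$. By Lemma~\ref{lem:kakeya} and
Fact~\ref{fact:tails}(b), the expectation of this is at most $C_1^t\omega_t/M$ for
an absolute constant $C_1\ge1$. By a packing argument, the expected number of balls
of radius $2\delta$ needed to cover $G(F)$ is at most $(C_1/\delta)^t/M$.

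\subparagraph{The instance.}
For a large constant $C_2$ to be fixed below, set
\[
 m=\lfloor kM(\delta/C_1)^t/100\rfloor,\qquad R=C_2(k^2M)^{-1/t},\qquad r=R/\delta.
\]
Then $r/\delta\le C_2k^{-3/(2t)}$, so $6r\le\delta$ for large $k$. The red points
are $m$ copies $X_1,\dots,X_m$ of $e_0+rF$, placed in mutually orthogonal
subspaces. The blue points $b_1,\dots,b_{\lfloor k/2\rfloor}$ have norm $\delta$
and lie in further orthogonal directions. Thus $|P|\le3^tkM+k\le k^2$, and
red-blue distances are at least $1-r\ge1/2$. By Markov's inequality, with
probability at least $0.98$, the red images are covered by $k/2$ balls of radius
$2R$.

\subparagraph{A red-blue collision.}
Let $g_i$ be the image of the $i$-th copy of $e_0$, and let $H_i$ be the $t\times t$
matrix of images of the $i$-th copies of $e_1,\dots,e_t$. Call $i$ \emph{active} if
$\|g_i\|\le\delta$, $\|H_i\|\le4$ and $|\det H_i|\ge c^t$. The variable
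$t^{t/2}|\det H_i|$ is a product of independent chi variables with $1,\dots,t$
degrees of freedom, so $\E|\det H_i|^{-1/2}\le C^t$. By Markov's inequality and
Fact~\ref{fact:tails}(b), the conditions on $H_i$ hold with probability at least
$1/2$ if $c$ is small. So $i$ is active with probability at least $(c\delta)^t$.

For an active $i$, let $W_i=g_i+rH_i([0,1]\times B')$. This set has volume at least
$(cr)^t\omega_t$ and lies in $B(g_i,6r)\subseteq B(0,2\delta)$. Each of its points
is within distance $r\delta+4\sqrt2\,r\delta\le7R$ of $G(X_i)$. Let $I_{ij}$ be the
indicator that $i$ is active and $Gb_j\in W_i$, and let $Z=\sum_{i,j}I_{ij}$. Then
$\E I_{ij}\ge(c\delta)^t(cr/\delta)^t$, and therefore
\[
 \E Z\ge c^tk^2M\delta^tr^t=(cC_2)^t\ge100
\]
for a suitable $C_2$. Indicators that differ in both indices are independent.
Given $I_{ij}=1$, we have $I_{ij'}=1$ with probability at most $(Cr/\delta)^t$ for
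$j'\ne j$. Similarly, $I_{i'j}=1$ with probability at most $(Cr)^t$ for $i'\ne i$,
since it requires $g_{i'}\in B(Gb_j,6r)$. Hence, for large $k$,
\[
 \frac{\Var Z}{\E Z}\le1+k(Cr/\delta)^t+m(Cr)^t
 \le1+\frac{(CC_2)^t}{\sqrt k}+\frac{(CC_2)^t}{k}\le3.
\]
By Chebyshev's inequality, $Z>0$ with probability at least $0.97$.

When both events occur, cluster the red images by the $k/2$ balls and make the blue
images singletons. Then move one blue image into the cluster of a red image within
distance $7R$. This assignment is feasible and has cost at most $9R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The upper bounds follow from Theorems~\ref{thm:vanilla} and~\ref{thm:constraints},
using the maps $2\kappa G$ and $2\beta G$. For the vanilla lower bound, note that
$D\ge\log k$. If $t>D/30$, the claimed bound is $O(1)$ and holds because
$\alpha\ge1$. Otherwise it follows from Theorem~\ref{thm:lower}, as $k^{2/d}\le4$.

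This also gives the second lower bound if $k$ is bounded or $t>\log\log k$, since
then $(\log2k)^{1/t}=O(1)$. In the remaining case, let $P$ and $\AC$ be as in
Proposition~\ref{prop:log}, and denote the bound there by $R_0$. We test a fixed
$t\times d$ matrix $L$ on two random inputs.

The first input is $\Gamma(P)$ with the constraint $\AC$, where $\Gamma$ has $d$
rows and iid $N(0,\frac1d)$ entries. Since $d\ge C\log n$, the JL Lemma gives
$\opt_\AC(\Gamma(P))\ge1/8$ with probability at least $0.99$. The matrix $L\Gamma$
is distributed like $\sqrt{t/d}\,(LL^\top)^{1/2}G$, so with probability at least
$0.9$ the image has value at most $\sqrt{t/d}\,\|L\|R_0$. Thus $L$ fails with
probability at least $0.89$, unless $\|L\|\ge\sqrt{d/t}/(8R_0)$.

The second input consists of $n$ independent samples from $\gamma_d$, constrained
to form one cluster. Recall that $n\ge k^2$ is large. With probability at least
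$0.98$, the samples have radius at most $3\sqrt d$, and their images have radius
at least $\frac12\|L\|\sqrt{\log n}$ (consider the top singular direction of $L$).
Thus $L$ fails with this probability, unless $\|L\|\le6\alpha\sqrt{d/\log n}$.

If $\alpha<\sqrt{\log n/t}/(48R_0)$, no matrix satisfies both conditions on $\|L\|$.
The failure probabilities of a random $L$ on the two inputs then sum to at least
$0.89$, whereas each must be at most $1/4$. Hence
$\alpha=\Omega\big((k^2\log k)^{1/t}\sqrt{\log n/t}\big)$.
\end{proof}

\section{Streaming Algorithms for Capacitated and Fair $k$-Center}

We rely on the low-dimensional algorithm in the full version of~\cite{JKS24}, which
builds on~\cite{BBM23}. Given a $t\times d$ matrix $A$ with $O(\log(nd))$-bit
entries and a dynamic stream that describes $P$, it uses $2^{O(t)}\poly(kd\log n)$
bits of space. With high probability, it reports an $O(1)$-estimate of the
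capacitated or fair $k$-center value of $A(P)$, together with $k$ points of $P$
whose images are the centers of an $O(1)$-approximate solution for $A(P)$.

\begin{proof}[Proof of Corollary~\ref{cor:streaming}]
Let $t=\lceil cD/\alpha^2+\log2k\rceil$ for a small constant $c$. Then
$\beta,\kappa=O(1)$ and $\lambda=O(\alpha)$. Obtain $A$ by rounding the entries of
$G$, so that $\|A-G\|\le\frac14\min(1/\beta,1/\kappa)$. For every assignment $\pi$,
\[
 |\cost(A(P),\pi)-\cost(G(P),\pi)|\le\|A-G\|\cost(P,\pi).
\]
Hence the cost bounds of Theorem~\ref{thm:constraints}, and likewise
\eqref{eq:move}, hold for $A$ with different constants. Run the above algorithm with
$A$. Its value is an $O(\alpha)$-estimate by Theorem~\ref{thm:constraints}, and its
centers are $O(\alpha)$-approximate by \eqref{eq:move}. If $c$ is small enough, the
space is $2^{D/\alpha^2}\poly(kd\log n)$ bits.
\end{proof}

\end{document}
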